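\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}

\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title[Exceptional points on del Pezzo surfaces of degree $2$]{Exceptional ramification points and unirationality of del Pezzo surfaces of degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rational points of del Pezzo surfaces of degree $2$ that escape the unirationality theorems of Gao and Shramov. Using the recently announced proof of Goldfeld's conjecture, we show that for every smooth plane quartic over $\bQ$ with a rational point, $100\%$ of the del Pezzo surfaces branched along it are unirational. Over any field of characteristic different from $2$ and $3$, we attach explicit quaternion algebras to a rational hyperflex and prove that the surface is unirational if one of them splits. In particular, every smooth surface $y^2=x^3+q(t)$ with $\deg q=4$ is unirational if the ground field contains $\sqrt3$.
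\end{abstract}

\maketitle

\section*{Introduction}

A surface over a field $k$ is \emph{unirational} if it is dominated by a projective space over $k$. Such a surface has a rational point when it is smooth and projective. For del Pezzo surfaces of degree at least $3$, the converse is a theorem of Segre, Manin and Koll\'ar \cite{Man86,Kol02}. In degree $2$ it is an open problem.

Assume that $\operatorname{char}k\ne2$. A del Pezzo surface of degree $2$ is a double plane
\[
S:\quad y^2=F(t,x,h)
\]
branched along a smooth quartic $B=\{F=0\}$, which we identify with the ramification curve. Let $P\in S(k)$. Building on Manin's construction, Salgado, Testa and V\'arilly-Alvarado \cite{STVA14} proved that $S$ is unirational unless $P$ lies on $B$ or on four $(-1)$-curves. Gao \cite{Gao26} removed the second exception. Shramov \cite[Theorem~1.3]{Shr26} then treated the points of $B$, apart from two kinds: hyperflexes, and fixed points of involutions of $B_{\bar k}$. We call these points \emph{exceptional}.

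The surfaces with a given branch curve are the quadratic twists
\[
S_d:\quad dy^2=F(t,x,h),\qquad d\in k^\times/k^{\times2}.
\]
A rational point of $B$ lies on all of them, so one asks whether they are all unirational. Our first result shows that over $\bQ$ almost all of them are, with no condition on the point. Densities refer to squarefree integers of both signs, ordered by absolute value.

\begin{maintheorem}\label{theo:twists}
Let $B$ be a smooth plane quartic over $\bQ$ with $B(\bQ)\neq\varnothing$. Then $S_d$ is unirational over $\bQ$ for all squarefree $d$ outside a set of density zero.
\end{maintheorem}

\begin{maincorollary}\label{coro:quadratic}
Every del Pezzo surface of degree $2$ over $\bQ$ with a rational point is unirational over $\bQ(\sqrt d)$ for all squarefree $d$ outside a set of density zero.
\end{maincorollary}

These two statements use Goldfeld's conjecture, whose proof is at present available as a preprint \cite{OAI26}. The next two are independent of it.

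Suppose that $\operatorname{char}k\neq2,3$ and that $B$ has a rational hyperflex. Then $S$ has an affine equation $y^2=x^3+p(t)x+q(t)$, where
\begin{equation}\label{eq:pq}
p=p_2t^2+p_1t+p_0,\qquad q=ct^4+q_2t^2+q_1t+q_0,\qquad c\ne0
\end{equation}
(Lemma~\ref{lemm:normal}). When $p_1\neq0$, put
\begin{equation}\label{eq:Delta}
\xi=-q_1/p_1,\qquad m=p_2\xi+q_2,\qquad n=\xi^3+p_0\xi+q_0,\qquad \Delta=m^2-4cn.
\end{equation}

\begin{maintheorem}\label{theo:hyperflex}
The surface $S$ is unirational over $k$ in each of the following cases:
\begin{enumerate}
\item $p_1\ne0$, $\Delta\neq0$, and the quaternion algebra $(c,\Delta)$ splits over $k$;
\item $p_2\neq0$, and $(-3p_2,-2c)$ splits over $k$;
\item $p=0$, and $(3,-2c)$ splits over $k$.
\end{enumerate}
\end{maintheorem}

The branch curves in (3) are the Picard curves. For them we obtain a complete answer over a large class of fields.

\begin{maincorollary}\label{coro:picard}
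Let $k$ be a field of characteristic different from $2$ and $3$ that contains $\sqrt3$. For every separable quartic $q\in k[t]$, the del Pezzo surface $y^2=x^3+q(t)$ is unirational over $k$.
\end{maincorollary}

We mention two further consequences.
\begin{enumerate}
\item In Theorem~\ref{theo:twists}, almost all $S_d$ have the Hilbert property and satisfy weak weak approximation (Proposition~\ref{prop:hilbert}).
\item If $\Delta$ or $-3p_2$ is a nonzero square, then \emph{every} twist $S_d$ is unirational (Proposition~\ref{prop:norms}).
\end{enumerate}

We do not settle the unirationality problem in degree $2$. It remains open for a general surface with an exceptional point of either kind, and we cannot show that the set of density zero in Theorem~\ref{theo:twists} is empty.

To prove Theorem~\ref{theo:hyperflex}, we substitute a quadratic polynomial in $t$ for $x$ and a cubic one for $y$. We arrange that the resulting equation in $t$ has a distinguished simple root. This can be done in two ways, and in both the substitutions are parametrized by a conic. The first way is the substitution used in degree $1$ by Ulas \cite{Ula08} and by Salgado and van Luijk \cite{SvL14}. Their parameter curve has genus one, and we observe that at a hyperflex it becomes a conic. The second way uses a line on which $F$ is biquadratic. It is related in spirit to Shramov's use of curves of genus one in $|-2K_S|$.

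To prove Theorem~\ref{theo:twists}, we consider the elliptic curves over the lines through $P$. Root numbers have often been used to study rational points on elliptic surfaces under the parity conjecture; see \cite{Roh93,Hel04,VA11}. We need only finitely many fibres at a time. We choose them $\ell$-adically close to the tangent line at $P$ for many primes $\ell$, which makes the root numbers of their twists almost independent. This works even when the fibration is isotrivial. For another simultaneous use of Goldfeld's conjecture, see \cite{SNV26}.

Section~\ref{sec:1} constructs the conics. Section~\ref{sec:2} contains the proofs of the four statements above. Section~\ref{sec:3} gives the two consequences and some examples.

\section{Conics attached to a hyperflex}\label{sec:1}

Throughout this section, $k$ is a field of characteristic different from $2$ and $3$.

\begin{lemm}\label{lemm:normal}
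Let $S$ be a del Pezzo surface of degree $2$ over $k$, and let $P\in B(k)$. In suitable coordinates, $P=(0:1:0)$, the tangent line at $P$ is $h=0$, and the chart $h=1$ of $S$ is
\begin{equation}\label{eq:normal}
y^2=x^3+A_2(t)x^2+A_3(t)x+A_4(t),\qquad \deg A_i\le i.
\end{equation}
Let $a,b,c$ be the coefficients of $t^2,t^3,t^4$ in $A_2,A_3,A_4$ respectively. Then $P$ is a hyperflex if and only if $a=b=0$. In that case we may take $A_2=0$, $A_3=p$ and $A_4=q$, with $p,q$ as in \eqref{eq:pq}.
\end{lemm}

\begin{proof}
Once $P$ and its tangent line are in position, $F$ has no terms $x^4$ and $x^3t$. The coefficient $\kappa$ of $x^3h$ is nonzero because $B$ is smooth at $P$. Replacing $(x,y)$ by $(x/\kappa,y/\kappa)$ gives \eqref{eq:normal}. The form
\[
F(t,x,0)=t^2(ax^2+bxt+ct^2)
\]
is nonzero since $B$ is irreducible. It vanishes to order four at $P$ exactly when $a=b=0$, and then $c\ne0$. In this case $\deg A_2\le1$ and $\deg A_3\le2$. The linear substitution $x\mapsto x-A_2/3$, followed by a translation of $t$, gives the last assertion.
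\end{proof}

For the rest of the section, $P$ is a hyperflex, and we write
\[
G(t,x)=x^3+p(t)x+q(t).
\]

\subsection{Osculating curves}

Fix $s\in k^\times$. For parameters $\alpha$ and $\delta$, consider the curve
\begin{equation}\label{eq:curve1}
t=\alpha+su,\qquad x=u^2+\delta,\qquad y=u^3+\nu u+\eta,
\end{equation}
where
\[
2\nu=3\delta+p_2s^2+cs^4,\qquad 2\eta=sp'(\alpha)+4cs^3\alpha.
\]
Along this curve we have
\begin{align*}
G={}&u^6+2\nu u^4+2\eta u^3+\bigl(3\delta^2+p_2s^2\delta+p(\alpha)+s^2(6c\alpha^2+q_2)\bigr)u^2\\
&+s\bigl(p'(\alpha)\delta+q'(\alpha)\bigr)u+\delta^3+p(\alpha)\delta+q(\alpha).
\end{align*}
Hence $y^2-G=\Phi_2u^2+\Phi_1u+\Phi_0$, with
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi_2&=\nu^2-3\delta^2-p_2s^2\delta-p(\alpha)-s^2(6c\alpha^2+q_2),\\
\Phi_1&=2\nu\eta-s\bigl(p'(\alpha)\delta+q'(\alpha)\bigr),\\
\Phi_0&=\eta^2-\delta^3-p(\alpha)\delta-q(\alpha).
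\end{aligned}
\end{equation}
These are polynomials in $(\alpha,\delta)$ of degrees $2$, $3$ and $4$. Their leading forms are respectively
\begin{equation}\label{eq:leading}
-\tfrac34\delta^2-(p_2+6cs^2)\alpha^2,\qquad -4cs\alpha^3,\qquad -c\alpha^4.
\end{equation}

\begin{defi}
The \emph{osculating conic} $C_s$ is the projective closure of the curve $\Phi_2=0$ in the $(\alpha,\delta)$-plane.
\end{defi}

\begin{prop}\label{prop:osculating}
Substituting $u=-\Phi_0/\Phi_1$ in \eqref{eq:curve1} defines a rational map $C_s\dashrightarrow S$ over $k$ that is nonconstant on each geometric component of $C_s$.
\end{prop}

\begin{proof}
Let $Z$ be a geometric component with its reduced structure. It is a line or a smooth conic, and it is not the line at infinity. Let $z$ be a point of $Z$ at infinity. The coefficient of $\delta^2$ in $\Phi_2$ is nonzero, so $\alpha$ has a pole at $z$ and $\delta/\alpha$ is regular at $z$. By \eqref{eq:leading}, the functions $\Phi_1/\alpha^3$ and $\Phi_0/\alpha^4$ take the values $-4cs$ and $-c$ at $z$. Thus $\Phi_1$ is not identically zero on $Z$, and the map is defined at the generic point of $Z$. Its image lies on $S$, because $y^2-G=\Phi_1u+\Phi_0$ when $\Phi_2=0$. Finally,
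\[
\frac t\alpha=1-\frac{s\Phi_0}{\alpha\Phi_1}
\]
takes the value $3/4$ at $z$. So $t$ has a pole at $z$, and it is nonconstant on $Z$.
\end{proof}

\subsection{The biquadratic line}

Now assume that $p_1\ne0$, and use the notation \eqref{eq:Delta}. Put $r=p_0+3\xi^2$. The choice of $\xi$ removes the only odd power of $t$ from $G(t,\xi)$, and we obtain
\begin{equation}\label{eq:shift}
G(t,\xi+X)=(ct^4+mt^2+n)+(p_2t^2+p_1t+r)X+3\xi X^2+X^3.
\end{equation}
Thus the curve of $S$ over the line $x=\xi$ has the involution $t\mapsto-t$. The quotient is the conic
\[
\Gamma:\quad v^2=cT^2+mT+n,\qquad\text{that is,}\qquad (2cT+m)^2-4cv^2=\Delta.
\]
We use the same letter for its projective closure. If $\Delta\ne0$, then $\Gamma$ is smooth, and it has a $k$-point if and only if $(c,\Delta)$ splits.

\begin{prop}\label{prop:biquadratic}
If $p_1\neq0$ and $\Delta\ne0$, there is a nonconstant morphism $\Gamma\to S$ over $k$.
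\end{prop}

\begin{proof}
Define elements of $k(\Gamma)$ by
\[
w=\frac{2cT+m}{2v},\qquad \gamma=\frac{p_1}{2v},\qquad \epsilon=\frac{p_2T+r}{2v},\qquad \beta=w+\gamma^2\epsilon.
\]
Put $N=t^2-T$ and $L=\gamma t+\epsilon$. In $k(\Gamma)[t]$ we have
\[
ct^4+mt^2+n=v^2+2vwN+cN^2,\qquad p_2t^2+p_1t+r=2vL+p_2N.
\]
Consider the curve
\begin{equation}\label{eq:curve2}
x=\xi+\gamma^2N,\qquad y=v+N(w+\gamma^2L)=v+N(\beta+\gamma^3t).
\end{equation}
By \eqref{eq:shift}, along this curve
\[
G=v^2+2vN(w+\gamma^2L)+N^2(c+p_2\gamma^2+3\xi\gamma^4+\gamma^6N).
\]
Therefore
\[
y^2-G=N^2\,(2\beta\gamma^3t+M),\qquad\text{where}\quad M=\beta^2-c-p_2\gamma^2-3\xi\gamma^4+\gamma^6T.
\]
It remains to show that
\begin{equation}\label{eq:root}
t=-\frac{M}{2\beta\gamma^3}
\end{equation}
is a well-defined nonconstant function on $\Gamma$. Indeed, \eqref{eq:curve2} and \eqref{eq:root} then give a nonconstant rational map to $S$, which extends to the smooth curve $\Gamma$.

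Let $z$ be a geometric point of $\Gamma$ at infinity. Since $c\neq0$, both $T$ and $v$ have simple poles at $z$, so $\gamma$ is a local parameter there. The equation of $\Gamma$ gives
\[
w^2=c+\frac{\Delta}{p_1^2}\gamma^2.
\]
In particular $w$ is a unit at $z$. Moreover,
\[
\frac Tv=\frac wc+O(\gamma),\qquad \epsilon=\frac{p_2w}{2c}+O(\gamma),\qquad 2w\epsilon=p_2+O(\gamma).
\]
So $\beta$ is a unit at $z$, and
\[
\beta^2=c+\frac{\Delta}{p_1^2}\gamma^2+p_2\gamma^2+O(\gamma^3).
\]
As $\gamma^6T=O(\gamma^5)$, we find $M=\Delta\gamma^2/p_1^2+O(\gamma^3)$. Hence the function \eqref{eq:root} has a simple pole at $z$.
\end{proof}

\section{Unirationality}\label{sec:2}

We rely on the following known criteria.

\begin{theo}\label{theo:known}
A del Pezzo surface $S$ of degree $2$ over a field $k$ of characteristic different from $2$ is unirational in each of the following cases:
\begin{enumerate}
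\item there is a nonconstant $k$-morphism $\bP^1\to S$ \textup{\cite[Theorem~3.2]{STVA14}};
\item $S$ has a $k$-point outside $B$ \textup{\cite[Corollary~2]{Gao26}};
\item $k$ is finite \textup{\cite[Theorem~1.1]{FvL16}}.
\end{enumerate}
\end{theo}

\subsection{Surfaces with a hyperflex}

\begin{proof}[Proof of Theorem~\ref{theo:hyperflex}]
By Theorem~\ref{theo:known}, we may assume that $k$ is infinite, and it suffices to find a nonconstant morphism $\bP^1\to S$ over $k$.

In case (1) we have $\Gamma\simeq\bP^1$, and Proposition~\ref{prop:biquadratic} provides the morphism.

In the other two cases we find $s\in k^\times$ such that $C_s$ has a smooth $k$-point. The component through such a point is isomorphic to $\bP^1$ over $k$, so Proposition~\ref{prop:osculating} then applies.

In case (2), the smooth conic $z^2=-3p_2-2c(3s)^2$ has infinitely many $k$-points $(s,z)$. Choose one with $sz\neq0$. By \eqref{eq:leading}, the leading form of $\Phi_2$ is
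\[
-\tfrac34\delta^2+\tfrac13z^2\alpha^2=-\tfrac1{12}(3\delta-2z\alpha)(3\delta+2z\alpha).
\]
Thus $C_s$ meets the line at infinity in two distinct $k$-points. Both are smooth points of $C_s$.

In case (3), formula \eqref{eq:Phi} becomes
\[
-4\Phi_2=3(\delta-cs^4)^2+24cs^2\alpha^2+4q_2s^2-4c^2s^8.
\]
After the substitution $\delta=cs^4+sD$, the conic $C_s$ is
\begin{equation}\label{eq:chatelet}
3D^2+24c\alpha^2=4(c^2s^6-q_2).
\end{equation}
Let $C_\infty$ be the projective conic with affine equation $3D^2+24c\alpha^2=4c^2$. Its Brauer class is $(3,6c)=(3,-3)+(3,-2c)$, which vanishes by hypothesis. So $C_\infty(k)\neq\varnothing$.

If $q_2=0$, then $C_1=C_\infty$, and we are done. If $q_2\ne0$, the sextic $c^2s^6-q_2$ is separable. Then \eqref{eq:chatelet} defines a smooth conic bundle $\Sigma$ over the projective $s$-line. It has six singular geometric fibres, and its fibre at infinity is $C_\infty$. By Koll\'ar and Mella \cite[Corollary~8]{KM17}, in characteristic different from $2$ a conic bundle over $\bP^1$ with a rational point and at most seven singular fibres is unirational. Hence $\Sigma(k)$ is Zariski dense, and some smooth fibre $C_s$ with $s\in k^\times$ has a $k$-point.
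\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:picard}]
Translate $t$ so that $q$ has no cubic term. The algebra $(3,-2c)$ splits because $3$ is a square, so Theorem~\ref{theo:hyperflex}(3) applies.
\end{proof}

\begin{rema}
When $\sqrt3\in k$, points of $\Sigma$ can be written down directly. For a parameter $\mu$, put
\[
\sqrt3\,D=2cs^3-6s-12\mu,\qquad \alpha=s^2+\mu s-\frac{3+2c\mu^2}{4c}.
\]
Then \eqref{eq:chatelet} reduces to an equation that is linear in $s$:
\[
12\mu(2c\mu^2-9)\,s=144\mu^2+\frac{3(3+2c\mu^2)^2}{2c}+4q_2.
\]
\end{rema}

\subsection{Quadratic twists over $\bQ$}

For an elliptic curve $E$ over $\bQ$, let $E^d$ be its quadratic twist by a squarefree integer $d$. We write $W(E)=-\prod_\ell W_\ell(E)$ for the root number, so that $W(E)=-1$ exactly when the analytic rank is odd. The following result is from the preprint \cite{OAI26}. The corresponding statement for $2^\infty$-Selmer coranks is due to Smith \cite{Smi25}.

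\begin{theo}[Goldfeld's conjecture]\label{theo:goldfeld}
For every elliptic curve $E$ over $\bQ$, the squarefree $d$ for which $E^d$ has analytic rank $0$, and those for which it has analytic rank $1$, each have density $1/2$.
\end{theo}

By the theorems of Gross--Zagier and Kolyvagin \cite{GZ86,Koly90}, analytic rank $1$ implies Mordell--Weil rank $1$. So for each fixed $E$,
\begin{equation}\label{eq:sparse}
\{d:\ W(E^d)=-1\text{ and }E^d(\bQ)\text{ is finite}\}\quad\text{has density zero.}
\end{equation}
This is the only consequence of Theorem~\ref{theo:goldfeld} that we use.

By the \emph{mean} of a function of $d$ we understand the limit of its averages over squarefree $d$ with $|d|\le H$, as $H\to\infty$. We recall a standard consequence of the distribution of squarefree integers in arithmetic progressions. The sign of $d$ and its classes in finitely many groups $\bQ_\ell^\times/\bQ_\ell^{\times2}$ have a joint limiting distribution, for which they are independent. For odd $\ell$, the condition $\ell\mid d$ has density $1/(\ell+1)$, and the two classes of units have equal density.

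For a prime $\ell\ge5$, put
\[
\varepsilon_\ell(E,d)=W_\ell(E^d)\leg{-1}{\ell}^{v_\ell(d)},
\]
which depends only on $E$ and the class of $d$ in $\bQ_\ell^\times/\bQ_\ell^{\times2}$. Then
\begin{equation}\label{eq:product}
W(E^d)=\varepsilon_0(E,d)\prod_{\ell\ge5}\varepsilon_\ell(E,d),
\qquad
\varepsilon_0(E,d)=-W_2(E^d)W_3(E^d)\leg{-1}{d'},
\end{equation}
where $d'=|d|/\gcd(d,6)$. For fixed $E$, the factor $\varepsilon_0$ depends only on the sign of $d$ and its square classes in $\bQ_2$ and $\bQ_3$.

\begin{lemm}\label{lemm:local}
Let $\ell\ge5$ be a prime.
\begin{enumerate}
\item If $E$ has good reduction at $\ell$, then $\varepsilon_\ell(E,d)=1$ for all $d$.
\item Let $\ell\equiv2\pmod3$. Suppose that $E$ has multiplicative reduction at $\ell$, or potentially good reduction with minimal discriminant of valuation $4$. Then the mean of $\varepsilon_\ell(E,d)$ has absolute value at most $1-2/(\ell+1)$.
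\end{enumerate}
\end{lemm}

\begin{proof}
We use Rohrlich's formulas \cite[Propositions~2 and~3]{Roh93}. For multiplicative reduction, $W_\ell$ is $-1$ in the split case and $1$ in the nonsplit case. For additive, potentially multiplicative reduction, $W_\ell=\leg{-1}{\ell}$. For potentially good reduction, let $j$ be the valuation of the minimal discriminant. Then $W_\ell=1$ if $j=0$, $W_\ell=\leg{-1}{\ell}$ if $j\in\{2,6,10\}$, and $W_\ell=\leg{-3}{\ell}$ if $j\in\{4,8\}$.

In case (1), the twist $E^d$ has $j=0$ if $\ell\nmid d$ and $j=6$ if $\ell\mid d$. This gives $\varepsilon_\ell=1$.

Suppose that $E$ has multiplicative reduction. If $\ell\nmid d$, then $E^d$ has multiplicative reduction, which is split for exactly one of the two classes of units. If $\ell\mid d$, the reduction is additive and potentially multiplicative, so $\varepsilon_\ell=1$. The mean is therefore $1/(\ell+1)$.

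In the remaining case, $E^d$ has $j=4$ if $\ell\nmid d$, so $\varepsilon_\ell=\leg{-3}{\ell}=-1$. It has $j=10$ if $\ell\mid d$, so $\varepsilon_\ell=1$. The mean is $(1-\ell)/(\ell+1)$.
\end{proof}

Let $S$ be given over $\bQ$ by \eqref{eq:normal}, with $a,b,c$ as in Lemma~\ref{lemm:normal}. If $a=b=0$, we take the form \eqref{eq:pq}. For $\tau\in\bQ$, let $E_\tau$ be the Weierstrass curve obtained by setting $t=\tau$. Since $B$ is irreducible, the discriminant of the cubic in \eqref{eq:normal} is a nonzero polynomial in $t$. So $E_\tau$ is an elliptic curve for all but finitely many $\tau$.

\begin{lemm}\label{lemm:reduction}
Assume that $a\ne0$ or $a=b=0$. There is a constant $\ell_0\geq5$ with the following property. If $E_\tau$ is smooth and $\ell>\ell_0$ is a prime with $v_\ell(\tau)=-1$, then $E_\tau$ has one of the two reduction types in Lemma~\ref{lemm:local}\textup{(2)} at $\ell$.
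\end{lemm}

\begin{proof}
Choose $\ell_0$ so that all nonzero coefficients of the $A_i$ are units at every prime $\ell>\ell_0$. Putting $x=\tau^2X$ and $y=\tau^3Y$ gives the $\ell$-integral equation
\[
Y^2=X^3+\frac{A_2(\tau)}{\tau^2}X^2+\frac{A_3(\tau)}{\tau^4}X+\frac{A_4(\tau)}{\tau^6}.
\]
If $a\ne0$, it reduces to the nodal cubic $Y^2=X^3+aX^2$, so the reduction is multiplicative. If $a=b=0$, it has the form $Y^2=X^3+fX+g$ with $v_\ell(f)\ge2$ and $v_\ell(g)=2$. Then $v_\ell(4f^3+27g^2)=4$, so the equation is minimal and the $j$-invariant is integral.
\end{proof}

\begin{prop}\label{prop:signs}
Assume that $a\ne0$ or $a=b=0$. For every integer $r\ge1$ and every $\theta>0$, there are smooth fibres $E_1,\dots,E_r$ among the $E_\tau$ such that the set
\[
\{d:\ W(E_1^d)=\dots=W(E_r^d)=1\}
\]
has density at most $2^{-r}+\theta$.
\end{prop}

\begin{proof}
Suppose that $E_1,\dots,E_{i-1}$ have been chosen. The sum of $1/\ell$ over the primes $\ell\equiv2\pmod 3$ diverges. Hence there is a finite set $\mathcal P_i$ of such primes, all larger than $\ell_0$ and of good reduction for $E_1,\dots,E_{i-1}$, with
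\[
\prod_{\ell\in\mathcal P_i}\Bigl(1-\frac2{\ell+1}\Bigr)<\theta.
\]
Choose $\tau_i\in\bQ$ such that $E_{\tau_i}$ is smooth and $v_\ell(\tau_i)=-1$ for all $\ell\in\mathcal P_i$. Put $E_i=E_{\tau_i}$.

For a nonempty subset $I\subset\{1,\dots,r\}$, let $W_I(d)=\prod_{j\in I}W(E_j^d)$. By \eqref{eq:product} and Lemma~\ref{lemm:local}(1), the function $W_I$ is the product of $\prod_{j\in I}\varepsilon_0(E_j,d)$ and of finitely many factors $\prod_{j\in I}\varepsilon_\ell(E_j,d)$. These factors are independent and take values in $\{\pm1\}$. So the mean of $W_I$ is the product of their means, each of absolute value at most $1$.

Let $i=\max I$. For $\ell\in\mathcal P_i$, the curves $E_j$ with $j<i$ have good reduction, so the factor at $\ell$ is $\varepsilon_\ell(E_i,d)$. Lemmas~\ref{lemm:local}(2) and~\ref{lemm:reduction} now show that the mean of $W_I$ has absolute value less than $\theta$.

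The indicator function of the set in the statement is
\[
\prod_{j=1}^r\frac{1+W(E_j^d)}2=2^{-r}\Bigl(1+\sum_{I\ne\varnothing}W_I(d)\Bigr).
\]
Taking means completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:twists}]
Choose $P\in B(\bQ)$ and coordinates as in Lemma~\ref{lemm:normal}. The same change of coordinates applies to all twists $S_d$. By Theorem~\ref{theo:known}(2), the surface $S_d$ is unirational as soon as it has a rational point with $y\ne0$.

If $a=0$ and $b\ne0$, then $(t,x,h,y)=(1,(d-c)/b,0,1)$ is such a point for every $d$.

Otherwise, fix $r$ and $\theta$, and take $E_1,\dots,E_r$ from Proposition~\ref{prop:signs}. The curve $t=\tau_i$ in the chart $h=1$ of $S_d$ is the affine part of $E_i^d$, and it has at most three points with $y=0$. So if $S_d$ is not unirational, all the groups $E_i^d(\bQ)$ are finite. By \eqref{eq:sparse}, after discarding a set of $d$ of density zero, this forces $W(E_i^d)=1$ for all $i$. Hence the set of $d$ for which $S_d$ is not unirational has upper density at most $2^{-r}+\theta$. This set does not depend on $r$ or $\theta$, so it has density zero.
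\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:quadratic}]
If the given point lies outside $B$, then $S$ is already unirational over $\bQ$ by Theorem~\ref{theo:known}(2). If it lies on $B$, apply Theorem~\ref{theo:twists} and note that $S$ and $S_d$ are isomorphic over $\bQ(\sqrt d)$.
\end{proof}

\section{Further applications}\label{sec:3}

\subsection{Approximation}

\begin{prop}\label{prop:hilbert}
In the situation of Theorem~\ref{theo:twists}, the surface $S_d$ has the Hilbert property and satisfies weak weak approximation for all $d$ outside a set of density zero.
\end{prop}

\begin{proof}
Demeio, Streeter and Winter \cite[Theorems~1.1 and~1.3]{DSW24} prove both properties for a del Pezzo surface of degree $2$ over a number field that has a rational point lying neither on the ramification curve nor on four $(-1)$-curves. A unirational surface has such a point, because its rational points are Zariski dense.
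\end{proof}

\subsection{Twists over arbitrary fields}

For $e\in k^\times$, let $\mathcal N(e)\subset k^\times$ be the group of nonzero values of the form $u^2-ev^2$.

\begin{prop}\label{prop:norms}
Let $S$ be as in Theorem~\ref{theo:hyperflex}.
\begin{enumerate}
\item If $p_1\ne0$ and $\Delta\neq0$, then $S_d$ is unirational for all $d\in c\,\mathcal N(\Delta)$.
\item If $p_2\ne0$, then $S_d$ is unirational for all $d\in-2c\,\mathcal N(-3p_2)$.
\end{enumerate}
In particular, all twists are unirational if $\Delta$ or $-3p_2$ is a nonzero square.
\end{prop}

\begin{proof}
Replacing $(x,y)$ by $(x/d,y/d^2)$ turns $S_d$ into $y^2=x^3+d^2p(t)x+d^3q(t)$. This replaces $c,p_2,\Delta$ by $d^3c,d^2p_2,d^6\Delta$. The first two algebras of Theorem~\ref{theo:hyperflex} become $(cd,\Delta)$ and $(-3p_2,-2cd)$, and they split under the stated conditions.
\end{proof}

\begin{exam}
For $n\in\bQ^\times$, the equation
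\[
y^2=x^3+tx-t^4+n
\]
defines a smooth del Pezzo surface of degree $2$ with $c=-1$ and $\Delta=4n$. It is unirational over $\bQ$ whenever $n$ is a sum of two squares. The curve of Proposition~\ref{prop:biquadratic} is the image of the circle $T^2+v^2=n$ under
\[
t=\frac{4nv^2}{T}+\frac1{16v^2},\qquad x=\frac{t^2-T}{4v^2},\qquad
y=v+(t^2-T)\Bigl(\frac t{8v^3}-\frac Tv\Bigr).
\]
\end{exam}

\begin{exam}
Let $c,e$ be indeterminates, and let $S$ be the surface $y^2=x^3+ct^4+e$ over $k=\bQ(\sqrt3)(c,e)$. It is unirational by Corollary~\ref{coro:picard}.

The hyperflex is the only $k$-point of $B$, so \cite[Theorem~1.3]{Shr26} does not apply. To see this, put $e=\lambda^{12}$ and $K=\bQ(\sqrt3)(c)$. An affine $k$-point $(t,x)$ of $B$ gives a $K(\lambda)$-point $(t/\lambda^3,x/\lambda^4)$ of the curve $X^3+cT^4+1=0$. This curve has genus $3$, so both coordinates lie in $K$. Since $t,x\in K(\lambda^{12})$, this forces $t=x=0$, which is not a point of $B$.

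We do not know whether the same surface is unirational over $\bQ(c,e)$.
\end{exam}

\begin{thebibliography}{STVA14}

\bibitem[DSW24]{DSW24}
J.~Demeio, S.~Streeter, and R.~Winter.
Weak weak approximation and the Hilbert property for degree 2 del Pezzo surfaces.
\emph{Proc. Lond. Math. Soc. (3)}, 128(5):e12601, 2024.

\bibitem[FvL16]{FvL16}
D.~Festi and R.~van Luijk.
Unirationality of del Pezzo surfaces of degree 2 over finite fields.
\emph{Bull. Lond. Math. Soc.}, 48(1):135--140, 2016.

\bibitem[Gao26]{Gao26}
R.~Gao.
Generalized Iskovskikh surfaces and unirationality of del Pezzo surfaces of degree 2.
arXiv:2610.39284, 2026.

\bibitem[GZ86]{GZ86}
B.~Gross and D.~Zagier.
Heegner points and derivatives of $L$-series.
\emph{Invent. Math.}, 84:225--320, 1986.

\bibitem[Hel04]{Hel04}
H.~A. Helfgott.
On the behaviour of root numbers in families of elliptic curves.
arXiv:math/0408141, 2004.

\bibitem[KM17]{KM17}
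J.~Koll\'ar and M.~Mella.
Quadratic families of elliptic curves and unirationality of degree 1 conic bundles.
\emph{Amer. J. Math.}, 139(4):915--936, 2017.

\bibitem[Kol02]{Kol02}
J.~Koll\'ar.
Unirationality of cubic hypersurfaces.
\emph{J. Inst. Math. Jussieu}, 1(3):467--476, 2002.

\bibitem[Koly90]{Koly90}
V.~A. Kolyvagin.
Euler systems.
In \emph{The Grothendieck Festschrift, Vol.~II}, pages 435--483. Birkh\"auser, 1990.

\bibitem[Man86]{Man86}
Yu.~I. Manin.
\emph{Cubic forms: algebra, geometry, arithmetic}.
North-Holland, second edition, 1986.

\bibitem[OAI26]{OAI26}
OpenAI.
Goldfeld's analytic density conjecture and the 2-converse for elliptic curves.
Preprint, \url{https://github.com/openai/math}, September 2026.

\bibitem[Roh93]{Roh93}
D.~E. Rohrlich.
Variation of the root number in families of elliptic curves.
\emph{Compositio Math.}, 87(2):119--151, 1993.

\bibitem[Shr26]{Shr26}
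C.~Shramov.
Unirationality of del Pezzo surfaces of degree 2 from ramification points.
arXiv:2612.27100, 2026.

\bibitem[Smi25]{Smi25}
A.~Smith.
The Birch and Swinnerton-Dyer conjecture implies Goldfeld's conjecture.
arXiv:2503.17619, 2025.

\bibitem[SNV26]{SNV26}
\emph{Goldfeld's conjecture implies simultaneous non-vanishing}.
arXiv:2612.09182, 2026.

\bibitem[STVA14]{STVA14}
C.~Salgado, D.~Testa, and A.~V\'arilly-Alvarado.
On the unirationality of del Pezzo surfaces of degree 2.
\emph{J. Lond. Math. Soc. (2)}, 90(1):121--139, 2014.

\bibitem[SvL14]{SvL14}
C.~Salgado and R.~van Luijk.
Density of rational points on del Pezzo surfaces of degree one.
\emph{Adv. Math.}, 261:154--199, 2014.

\bibitem[Ula08]{Ula08}
M.~Ulas.
Rational points on certain del Pezzo surfaces of degree one.
\emph{Glasg. Math. J.}, 50(3):557--564, 2008.

\bibitem[VA11]{VA11}
A.~V\'arilly-Alvarado.
Density of rational points on isotrivial rational elliptic surfaces.
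\emph{Algebra Number Theory}, 5(5):659--690, 2011.

\end{thebibliography}

\end{document}
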